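\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{Convex Congestion Costs for Multi-Server Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how congestion depends on load in a first-come-first-served queue with $K$ servers and general i.i.d.\ service times. The mean queue length is known to be convex in the traffic intensity for exponential and for constant service times, and this is known to fail under general renewal arrivals. We settle the $M/G/K$ case. For every $K$ and every service distribution, the mean of any increasing convex function of the stationary queue length is convex in the arrival rate, and the mean wait is jointly convex in the mean interarrival and service times. The proof compares a fluctuating arrival stream with the static stream of the same average rate. The two differ only through the states into which customers select themselves, and we show that the marginal cost of a customer increases with the set of other customers. The same structure extends comparisons of Ross and Rolski to many servers with general service: $(i)$ a static rate is better than any positively dependent modulation, $(ii)$ a frozen rate is worse than any stationary modulation with the same marginal law, and $(iii)$ congestion decreases with the speed of a monotone Markov environment.
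\end{abstract}

\section{Introduction}

An operator of a service system must weigh the value of additional demand against the delay it causes. Much of what is known about this trade-off requires the delay cost to be \emph{convex} in the load. The requirement appears in several forms:
\begin{itemize}
\item \textbf{Pricing and routing}: with a convex delay cost, choosing an arrival rate or splitting traffic among facilities is a convex program, and first-order conditions identify the optimum.
\item \textbf{Fluctuating demand}: convexity says that uncertainty about the arrival rate is harmful. \citet{ross} conjectured, for one server, that fluctuations over time are harmful as well.
\end{itemize}

With a single server, convexity can be read off the Pollaczek--Khinchine formula. With $K$ servers, it was proved for exponential service by \citet{grassmann} and \citet{leecohen}, and for constant service by \citet{harel}. It is not a general property of multi-server queues: \citet{weber83} gave a counterexample for $GI/GI/2$, and \citet{harel} gave one with deterministic arrivals. This leaves the standard model, $M/G/K$, with Poisson arrivals and general service times. No formula for its mean wait is known, and two moments of the service time do not determine it even approximately \citep{gupta}. To the best of our knowledge, its convexity has remained open. We prove it here.

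\subsection{Summary of contributions}

Our comparison of arrival streams parallels an idea of \citet{fh}, developed for the design of retention rewards. They compare a dynamic policy with a static policy built from its long-run average, weighting each period by the population exposed to it. They find that a dynamic policy can gain only through \emph{self-selection}, that is, when different populations are exposed to different averages. We make a similar comparison for an arrival stream. The two populations are the arriving customers and an observer who samples time uniformly. The excess cost of any stream over a Poisson stream equals the difference between their exposures to one function, the marginal cost of a customer (Proposition~\ref{prop:exposure}).

To sign this difference we need the marginal cost to be monotone, which is our main technical result (Theorem~\ref{thm:super}). For \emph{arbitrary} arrival times, the expected cost of adding a customer can only grow when other customers are added. It follows that a static rate is better than any stream whose customers select into busier histories (Theorem~\ref{thm:static}). This class includes Poisson cluster processes and positively dependent modulations of a Poisson process.

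Applying this to a lottery over two constant rates gives the convexity of the $M/G/K$ queue (Theorem~\ref{thm:convex} and Corollary~\ref{cor:joint}). We then find the worst stationary modulation with a given mean and range: it is approached by slow switching between the two extreme rates (Theorem~\ref{thm:worst}). Finally, we show that congestion decreases with the speed of a monotone Markov environment (Theorem~\ref{thm:speed}).

All of these results hold for every $K$ and every service distribution with finite mean. One limitation should be noted. Our lower bound requires positive dependence, so it does not cover periodic rates; our upper bound does.

\paragraph{Structure of the paper.} Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:static} compares dynamic and static arrival rates. Section~\ref{sec:convex} derives convexity and the worst-case modulation, and Section~\ref{sec:special} treats special cases. The proofs are in the appendix.

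\subsection{Related work}\label{sec:related}

\paragraph{Convexity in queues.} Beyond the papers cited above, \citet{shaked} and \citet{meester} developed theories of stochastic and directional convexity. Their applications to queues rest on convex recursions or on memoryless service, and a multi-server queue with general service has neither. The work closest to ours in technique is that of \citet{weber80}, who proved that the mean wait in $G/GI/K$ is convex in the \emph{number of servers}. The fact that servers are substitutes in expectation, which is property (R2) in Appendix~\ref{app:super}, is in substance his. We use a strengthening of it to obtain convexity in the \emph{arrivals}.

\paragraph{Ross's conjectures.} For a single server, \citet{rolski81} proved that a constant rate minimizes the mean delay. \citet{rolski86} proved the corresponding upper bound using the inequality of \citet{lorentz}. Monotonicity in the speed of the environment was established under structural conditions by \citet{chang}, \citet{bauerle} and \citet{miyoshi}; see \citet{shmalo} for recent counterexamples in general environments. The multi-server results of \citet{chang} require exponential service. We are not aware of any such comparison for a finite number $K\ge2$ of servers and general service times. Once Theorem~\ref{thm:super} is available, our proofs of Theorems~\ref{thm:worst} and~\ref{thm:speed} follow the arguments of \citet{rolski86}, \citet{hupan} and \citet{miyoshi}.

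\paragraph{Static versus dynamic policies.} We take from \citet{fh} the self-selection reading of our comparison with a static policy. Our two-rate worst case resembles their view of extremal lotteries as maximally or minimally dispersed. Their agents do not queue, and convexity or concavity of the departure function is an assumption of their dispersion result; here convexity is the conclusion. The gap between customer averages and time averages is a classical topic \citep{melamed}. In a different setting, \citet{massas} show that periodic rates never outperform their averages in a deterministic model of ribosome flow.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Technical notation.} A \emph{schedule} $a$ is a finite multiset of times $t_1\le\dots\le t_n$. We write $|a|=n$, and use $a+t$ and $a+b$ for the addition of a point or of a schedule. The first $i$ points form $a_i$, and the points up to time $t$ form $a(t)$. Schedules are ordered by inclusion. We let $\Pi_\ell$ denote a Poisson process with constant or time-varying rate $\ell$. Finally, $\cF$ is the class of nondecreasing, convex, Lipschitz functions $f:\RR_+\to\RR_+$ with $f(0)=0$.

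\subsection{Basic setup}

\paragraph{Servers.} There are $K\ge2$ identical servers, initially idle, which serve customers in order of arrival. Service times are i.i.d.\ copies of a random variable $S\ge0$ with $\EE S<\infty$, and are independent of the arrivals. Customer $i$ starts service at time $B_i$ and waits $W_i=B_i-t_i$. The number waiting at time $T$ is $L(T)=\#\{i:t_i\le T<B_i\}$.

\paragraph{Objective.} Fix $f\in\cF$ and a horizon $T$. The \emph{cost} of a schedule $a$ in $(0,T]$ is either
\begin{equation}\label{eq:cost}
F_T(a)=\frac1T\,\EE\sum_{i=1}^{|a|}f(W_i)\qquad\text{or}\qquad F_T(a)=\EE f(L(T)),
\end{equation}
where the expectation is over service times. Every result below holds for both choices and for every $f\in\cF$. Since no customer waits longer than the sum of all service times, there is a constant $\kappa$ such that
\begin{equation}\label{eq:growth}
0\le F_T(a)\le\kappa(1+|a|^2)\qquad\text{for all }a.
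\end{equation}

\subsection{Long-run regime}

An \emph{arrival process} $N$ is a locally finite random multiset in $(0,\infty)$. We abbreviate $F_T(N(T))$ to $F_T(N)$.

\begin{proposition}\label{prop:limit}
If $N$ is stationary, then $\cC(N):=\lim_{T\to\infty}\EE F_T(N)$ exists in $[0,\infty]$ and equals $\sup_T\EE F_T(N)$.
\end{proposition}

We write $\cC(\lambda)$ for $\cC(\Pi_\lambda)$. When $\lambda\EE S<K$, the $M/G/K$ queue started empty increases stochastically to its steady state \citep{kw,asmussen}, and Poisson arrivals see time averages. The two versions of $\cC(\lambda)$ are therefore
\[
\lambda\,\EE f(W_\lambda)\qquad\text{and}\qquad\EE f(L_\lambda),
\]
where $W_\lambda$ and $L_\lambda$ are the stationary wait and queue length.

A \emph{rate process} is a bounded, nonnegative, measurable, stationary process $\Lambda$. The stream \emph{modulated by} $\Lambda$, denoted $N_\Lambda$, is Poisson with rate $\Lambda(\cdot)$ given $\Lambda$. A deterministic periodic rate with a uniformly random phase is one example.

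\subsection{Discussion of modeling assumptions}

\paragraph{Identically distributed service times.} Our structural result has no sample-path version. Take $K=2$, and let five customers arrive at time $0$ with service times $3,1,5,1,1$, in this order. The total wait is $8$. It is $7$ without the second customer, $3$ without the third, and $1$ without both. The second customer thus costs \emph{less} when the third is present. The proof must use the fact that service times can be exchanged between customers.

\paragraph{Aggregate costs.} It is also essential to add costs over customers. If $n$ customers with unit service times arrive together at two servers, the last one waits $\lfloor(n-1)/2\rfloor$, which is not convex in $n$.

\paragraph{Lipschitz costs.} This restriction only keeps finite-horizon costs finite. Any nondecreasing convex $f$ with $f(0)=0$ is an increasing limit of functions in $\cF$. The convexity and comparison statements below extend to such $f$ by monotone convergence.

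\section{Optimality of Static Rates via the Marginal Cost}\label{sec:static}

\subsection{The exposure identity}

Fix $T$ and a static rate $\lambda$, and let $\Pi^t$ be the restriction of $\Pi_\lambda$ to $(t,T]$. For a schedule $a$ in $(0,t]$, define
\[
M_t(a)=\EE\left[F_T(a+t+\Pi^t)-F_T(a+\Pi^t)\right].
\]
This is the marginal cost of a customer who arrives at time $t$ after the history $a$, when all later arrivals follow the static rate.

\begin{proposition}\label{prop:exposure}
For every schedule $a=\{t_1\le\dots\le t_n\}$ in $(0,T]$,
\[
F_T(a)-\EE F_T(\Pi_\lambda)=\sum_{i=1}^nM_{t_i}(a_{i-1})-\lambda\int_0^TM_t(a(t))\,dt .
\]
\end{proposition}

The sum is the exposure of arriving customers to $M$, and the integral is the exposure of a uniform observer. If the two agree on average, the stream costs exactly as much as the static one. Any gain or loss is due to self-selection, and its sign depends on how $M_t(a)$ varies with $a$.

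\subsection{Monotonicity of the marginal cost}

\begin{theorem}\label{thm:super}
For every schedule $a$ in $(0,T]$ and all $s,t\in(0,T]$,
\begin{equation}\label{eq:super}
F_T(a+s+t)-F_T(a+s)\;\ge\;F_T(a+t)-F_T(a)\;\ge\;0 .
\end{equation}
Moreover, $F_T(a+t)-F_T(a)$ is nonincreasing in $K$.
\end{theorem}

In other words, the cost is a supermodular function of the schedule. We sketch the proof here and give it in Appendix~\ref{app:super}. Tag one server and consider the cost of delaying it slightly. The next customer goes either to the tagged server or to the earliest of the others. These two possibilities define two operators on the delay cost, and the operators \emph{commute} because service times are i.i.d. We show by backward induction that, whenever the tagged server is the earliest, giving it the customer makes its delay at least as costly as giving the customer to another server. This one inequality implies that an extra customer raises the delay cost of every server. Equivalently, delaying any server raises the cost of an extra customer. Since an earlier customer can only delay the servers, \eqref{eq:super} follows.

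\subsection{Impact of self-selection}

We can now describe the streams that cannot improve on a static rate.

\begin{definition}[Clustered arrivals]\label{def:cluster}
Let $N=\{t_1\le t_2\le\dots\}$ be stationary, with rate $\lambda=\EE|N(1)|$ and $\EE|N(1)|^2<\infty$. It is \emph{clustered} if
\[
\EE\sum_{i:\,t_i\le T}\varphi(t_i,N_{i-1})\;\ge\;\lambda\,\EE\int_0^T\varphi(t,N(t))\,dt
\]
for every $T$ and every measurable $\varphi\ge0$ that is nondecreasing in its second argument.
\end{definition}

Informally, customers of a clustered stream find a busier past than a uniform observer does. The condition involves only the arrivals, not the queue.

\begin{theorem}\label{thm:static}
If $N$ is clustered with rate $\lambda$, then $\EE F_T(N)\ge\EE F_T(\Pi_\lambda)$ for every $T$. In particular, $\cC(N)\ge\cC(\lambda)$.
\end{theorem}

Call a rate process \emph{positively dependent} if $\operatorname{Cov}(\Lambda(t),\psi(\Lambda))\ge0$ for every $t$ and every bounded, measurable, nondecreasing functional $\psi$ of the path on $[0,t]$.

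\begin{proposition}\label{prop:examples}
The following streams are clustered:
\begin{enumerate}
\item[(i)] $N_\Lambda$, for any positively dependent rate process $\Lambda$;
\item[(ii)] any stationary Poisson cluster process with $\EE|N(1)|^2<\infty$.
\end{enumerate}
\end{proposition}

Part (ii) includes batch Poisson processes whose batch sizes have finite variance, as well as stationary linear Hawkes processes.

\section{Convexity and the worst-case modulation}\label{sec:convex}

\subsection{Convexity of the $M/G/K$ queue}

The simplest positively dependent modulation draws a rate once and keeps it forever. For this lottery, Theorem~\ref{thm:static} is the definition of convexity.

\begin{theorem}\label{thm:convex}
For every $K$ and every service distribution with finite mean, $\lambda\mapsto\EE F_T(\Pi_\lambda)$ and $\lambda\mapsto\cC(\lambda)$ are nondecreasing and convex. In particular, for every nondecreasing convex $f$ with $f(0)=0$, the maps
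\[
\lambda\mapsto\EE f(L_\lambda)\qquad\text{and}\qquad\lambda\mapsto\lambda\,\EE f(W_\lambda)
\]
are convex on $(0,K/\EE S)$, with values in $[0,\infty]$.
\end{theorem}

Taking $f(x)=x$ shows that the mean queue length is convex in the traffic intensity. The same holds for the mean number in system, which differs by a linear term. We also obtain the property that \citet{harel} proved for $G/G/1$ and $G/D/K$ and disproved for $GI/GI/K$.

\begin{corollary}\label{cor:joint}
Let $\EE S=1$. Let $w(\tau,m)$ be the stationary mean wait in the $M/G/K$ queue with mean interarrival time $\tau$ and service times distributed as $mS$. Then $w$ is jointly convex on $\{0<m<K\tau\}$. It is also jointly convex in $\tau$ and the service rate $1/m$.
\end{corollary}

\subsection{Structure of the worst-case modulation}

We next bound the cost of a modulated stream from above. No dependence condition is needed.

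\begin{theorem}\label{thm:worst}
Let $\Lambda$ be any rate process, and set $\Lambda_c(t)=\Lambda(ct)$. Then
\begin{equation}\label{eq:frozen}
\cC(N_\Lambda)\;\le\;\EE\,\cC(\Lambda(0))\;=\;\lim_{c\downarrow0}\cC(N_{\Lambda_c}).
\end{equation}
If $\lambda=p\lambda_++(1-p)\lambda_-$ with $0<p<1$ and $0\le\lambda_-<\lambda_+$, then the supremum of $\cC(N_\Lambda)$ over rate processes with mean $\lambda$ and values in $[\lambda_-,\lambda_+]$ equals
\[
p\,\cC(\lambda_+)+(1-p)\,\cC(\lambda_-).
\]
\end{theorem}

Whatever the number of servers and the service distribution, the worst case thus uses only two rates, as far apart as possible. For a periodic rate, \eqref{eq:frozen} shows that the pointwise stationary approximation of \citet{green} is an upper bound on the mean queue length of the $M_t/G/K$ queue.

\section{Special cases}\label{sec:special}

\subsection{Impact of the speed of the environment}

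Let $X$ be a stationary irreducible Markov chain in continuous time on $\{1,\dots,m\}$, and let $\Lambda(t)=\lambda_{X(t)}$ with $0\le\lambda_1\le\dots\le\lambda_m$.

\begin{definition}[Doubly monotone environment]
The chain $X$ is \emph{doubly monotone} if copies started from any two states can be coupled so that they stay ordered, and the same is true of its time reversal.
\end{definition}

Every birth--death chain is doubly monotone, since it is reversible and independent copies cannot cross without meeting. In particular, every two-state chain qualifies.

\begin{theorem}\label{thm:speed}
If $X$ is doubly monotone, then $c\mapsto\cC(N_{\Lambda_c})$ is nonincreasing on $(0,\infty)$, and
\[
\cC(\EE\Lambda(0))\;\le\;\cC(N_{\Lambda_c})\;\le\;\EE\,\cC(\Lambda(0)).
\]
\end{theorem}

Hence both of Ross's comparisons hold in these environments for any number of servers and any service distribution.

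\subsection{Admission and staffing}

Theorem~\ref{thm:super} holds for each fixed schedule, so it also applies to streams that are not Poisson. Below, a subscript on $\cC$ indicates the number of servers.

\begin{proposition}\label{prop:design}
\begin{enumerate}
\item[(i)] Let $N$ be any stationary arrival process, and let $N^p$ keep each customer independently with probability $p$. Then $p\mapsto\cC(N^p)$ is convex on $[0,1]$.
\item[(ii)] The saving $\cC_K(\lambda)-\cC_{K+1}(\lambda)$ is nondecreasing in $\lambda$ wherever $\cC_K(\lambda)<\infty$.
\end{enumerate}
\end{proposition}

By (i), splitting an arbitrary stationary stream at random among multi-server stations is a convex program, and an equal split is optimal when the stations are identical. By (ii), an additional server is worth more at a higher load. The counterexamples for renewal arrivals do not contradict (i): they change the load by rescaling time, which agrees with thinning when arrivals are Poisson but not in general.

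\section{Conclusion}

We have shown that the $M/G/K$ queue is convex in its load. The argument compares a fluctuating stream with its static average, and reduces the comparison to the monotonicity of the marginal cost of a customer. That monotonicity holds for arbitrary arrival times and also yields Ross-type bounds for many servers. Two questions remain open. We do not know whether a static rate is better than every periodic rate with the same average. We also do not know whether $\EE W_\lambda$, as opposed to $\lambda\EE W_\lambda$, is convex in $\lambda$.

\begin{thebibliography}{99}\small
\bibitem[Asmussen(2003)]{asmussen} Asmussen, S. (2003). \emph{Applied Probability and Queues}, 2nd ed. Springer.
\bibitem[B\"auerle and Rolski(1998)]{bauerle} B\"auerle, N. and Rolski, T. (1998). A monotonicity result for the workload in Markov-modulated queues. \emph{J. Appl. Probab.} 35.
\bibitem[Chang et al.(1991)]{chang} Chang, C.-S., Chao, X. and Pinedo, M. (1991). Monotonicity results for queues with doubly stochastic Poisson arrivals: Ross's conjecture. \emph{Adv. Appl. Probab.} 23.
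\bibitem[Freund and Hssaine(2021)]{fh} Freund, D. and Hssaine, C. (2021). Fair incentives for repeated engagement. arXiv:2111.00002.
\bibitem[Grassmann(1983)]{grassmann} Grassmann, W. (1983). The convexity of the mean queue size of the $M/M/c$ queue with respect to the traffic intensity. \emph{J. Appl. Probab.} 20.
\bibitem[Green and Kolesar(1991)]{green} Green, L. and Kolesar, P. (1991). The pointwise stationary approximation for queues with nonstationary arrivals. \emph{Management Sci.} 37.
\bibitem[Gupta et al.(2010)]{gupta} Gupta, V., Harchol-Balter, M., Dai, J.~G. and Zwart, B. (2010). On the inapproximability of $M/G/K$: why two moments of job size distribution are not enough. \emph{Queueing Syst.} 64.
\bibitem[Harel(1990)]{harel} Harel, A. (1990). Convexity results for single-server queues and for multiserver queues with constant service times. \emph{J. Appl. Probab.} 27.
\bibitem[Hu and Pan(2000)]{hupan} Hu, T. and Pan, X. (2000). Comparisons of dependence for stationary Markov processes. \emph{Probab. Engrg. Inform. Sci.} 14.
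\bibitem[Kiefer and Wolfowitz(1955)]{kw} Kiefer, J. and Wolfowitz, J. (1955). On the theory of queues with many servers. \emph{Trans. Amer. Math. Soc.} 78.
\bibitem[Last and Penrose(2017)]{last} Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\bibitem[Lee and Cohen(1983)]{leecohen} Lee, H.~L. and Cohen, M.~A. (1983). A note on the convexity of performance measures of $M/M/c$ queueing systems. \emph{J. Appl. Probab.} 20.
\bibitem[Lorentz(1953)]{lorentz} Lorentz, G.~G. (1953). An inequality for rearrangements. \emph{Amer. Math. Monthly} 60.
\bibitem[Massas and Margaliot(2026)]{massas} Massas, R. and Margaliot, M. (2026). On the cost of entrainment in protein translation. arXiv:2607.25435.
\bibitem[Meester and Shanthikumar(1993)]{meester} Meester, L.~E. and Shanthikumar, J.~G. (1993). Regularity of stochastic processes: a theory based on directional convexity. \emph{Probab. Engrg. Inform. Sci.} 7.
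\bibitem[Melamed and Whitt(1990)]{melamed} Melamed, B. and Whitt, W. (1990). On arrivals that see time averages. \emph{Oper. Res.} 38.
\bibitem[Miyoshi and Rolski(2004)]{miyoshi} Miyoshi, N. and Rolski, T. (2004). Ross-type conjectures on monotonicity of queues. \emph{Aust. N. Z. J. Stat.} 46.
\bibitem[Rolski(1981)]{rolski81} Rolski, T. (1981). Queues with non-stationary input stream: Ross's conjecture. \emph{Adv. Appl. Probab.} 13.
\bibitem[Rolski(1986)]{rolski86} Rolski, T. (1986). Upper bounds for single server queues with doubly stochastic Poisson arrivals. \emph{Math. Oper. Res.} 11.
\bibitem[Ross(1978)]{ross} Ross, S.~M. (1978). Average delay in queues with non-stationary Poisson arrivals. \emph{J. Appl. Probab.} 15.
\bibitem[Shaked and Shanthikumar(1988)]{shaked} Shaked, M. and Shanthikumar, J.~G. (1988). Stochastic convexity and its applications. \emph{Adv. Appl. Probab.} 20.
\bibitem[Shmalo(2026)]{shmalo} Shmalo, Y. (2026). Finite-state counterexamples to Ross's second queueing conjecture. arXiv:2609.25084.
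\bibitem[Tchen(1980)]{tchen} Tchen, A.~H. (1980). Inequalities for distributions with given marginals. \emph{Ann. Probab.} 8.
\bibitem[Weber(1980)]{weber80} Weber, R.~R. (1980). On the marginal benefit of adding servers to $G/GI/m$ queues. \emph{Management Sci.} 26.
\bibitem[Weber(1983)]{weber83} Weber, R.~R. (1983). A note on waiting times in single server queues. \emph{Oper. Res.} 31.
\end{thebibliography}

\appendix

\section{Monotonicity of the marginal cost: Proofs}\label{app:super}

\subsection{Proof of Theorem~\ref{thm:super}}

Call $c:\RR_+^2\to\RR_+$ \emph{admissible} if it is Lipschitz, $c(t,\cdot)$ is nondecreasing for each $t$, and $c(s,\cdot)-c(t,\cdot)$ is nondecreasing whenever $s\le t$. For any schedule $a$ in $\RR_+$, put $C(a)=\EE\sum_ic(t_i,B_i)$. The following lemma is proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:additive}
If $c$ is admissible, then $C$ satisfies \eqref{eq:super}, and $C(a+t)-C(a)$ is nonincreasing in $K$.
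\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
For the first cost in \eqref{eq:cost}, take $c(t,x)=f((x-t)^+)/T$. This is admissible because $x\mapsto f(x^+)$ is nondecreasing and convex on $\RR$.

For the second cost, write $f$ on $\ZZ_+$ as a nonnegative combination of the functions $(\cdot-j)^+$, $j\ge0$. It suffices to treat $H_j(a)=\EE(L(T)-j)^+$. The functions $c_k(t,x)=\min\{1,k(x-T)^+\}$ are admissible and increase to $\mathbf 1\{x>T\}$. Hence $H_0$ has both properties in Lemma~\ref{lem:additive}.

Let $j\ge1$. Since $B_1\le B_2\le\cdots$, the customers waiting at time $T$ are the last $L(T)$ to arrive. Therefore $H_j(a)=H_0(a^{(j)})$, where $a^{(j)}$ is $a$ with its last $j$ points deleted. The first inequality in \eqref{eq:super} is symmetric in $s$ and $t$, so assume $s\le t$.

If $|a|<j$, then $H_j(a)=H_j(a+s)=H_j(a+t)=0$ and all claims are immediate. Otherwise, let $b=a^{(j)}$ and let $p$ be the earliest deleted point. Then $(a+t)^{(j)}=b+\min\{t,p\}$, so
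\[
H_j(a+t)-H_j(a)=H_0(b+\min\{t,p\})-H_0(b).
\]
This is nonnegative and nonincreasing in $K$. For the remaining inequality there are two cases.
\begin{enumerate}
\item If $s\le p$, then $(a+s)^{(j)}=b+s$ and $(a+s+t)^{(j)}=b+s+\min\{t,p\}$. The inequality follows from \eqref{eq:super} for $H_0$.
\item If $s>p$, then $(a+s)^{(j)}=(a+t)^{(j)}=b+p$, and $(a+s+t)^{(j)}=b+p+p'$ for some $p'\in[p,T]$. In the schedule $b+p+p'$, the left side of the inequality is the probability that the last customer starts after $T$. The right side is the probability that the previous customer does. The first is at least the second.\qedhere
\end{enumerate}
\end{proof}

\subsection{Auxiliary lemmas}\label{app:aux}

We first assume that all arrival and service times are integers. The state $y\in\ZZ_+^K$ lists the times at which the servers become free. For any vector $y$, let $y^{+s}$ be the result of adding $s$ to one smallest coordinate, and let $y\vee t$ be the coordinatewise maximum with $t$. A customer who arrives at time $t$ with service time $s$ starts at $\min(y\vee t)$ and changes the state to $(y\vee t)^{+s}$. Raising idle servers to $t$ does not affect later customers.

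If $y\le y'$, then the same inequality holds after sorting. Adding $s$ to the first coordinate of both sorted vectors gives
\begin{equation}\label{eq:order}
\operatorname{sort}(y^{+s})\le\operatorname{sort}(y'^{+s}).
\end{equation}

Throughout, $V:\ZZ_+^K\to\RR$ is symmetric with bounded increments, and $\gamma:\ZZ_+\to\RR_+$ is nondecreasing with bounded increments. Define
\[
(A_tV)(y)=V(y\vee t),\qquad (J_\gamma V)(y)=\gamma(\min y)+\EE V(y^{+S}).
\]
Both are again symmetric with bounded increments. The \emph{marginal} of $V$ is
\[
\theta(x;r)=V(x+1,r)-V(x,r),\qquad x\in\ZZ_+,\ r\in\ZZ_+^{K-1}.
\]
Here $x$ is the tagged server and $r$ lists the others. Introduce the operators
\[
(U\theta)(x;r)=\gamma(x+1)-\gamma(x)+\EE\,\theta(x+S;r),\qquad (O\theta)(x;r)=\EE\,\theta(x;r^{+S}).
\]
Both preserve pointwise inequalities. They also commute: with $S'$ an independent copy of $S$,
\begin{equation}\label{eq:commute}
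UO\theta(x;r)=\gamma(x+1)-\gamma(x)+\EE\,\theta(x+S;r^{+S'})=OU\theta(x;r).
\end{equation}
We call $V$ \emph{$\gamma$-regular} if its marginal satisfies:
\begin{itemize}
\item[(R1)] $\theta\ge0$;
\item[(R2)] $\theta(x;r)$ is nondecreasing in $r$;
\item[(R3)] $O\theta(x;r)\le U\theta(x;r)$ whenever $x\le\min r$.
\end{itemize}
The zero function is $\gamma$-regular for every $\gamma$. If $\tilde\gamma-\gamma$ is nondecreasing, then every $\gamma$-regular function is $\tilde\gamma$-regular.

\begin{lemma}\label{lem:regular}
If $V$ is $\gamma$-regular, then so are $A_tV$ and $J_\gamma V$. Moreover, $J_\gamma V-V$ is nonnegative and nondecreasing.
\end{lemma}

\begin{proof}
The marginal of $A_tV$ is $\tilde\theta(x;r)=\mathbf 1\{x\ge t\}\,\theta(x;r\vee t)$, which satisfies (R1) and (R2). For (R3), let $x\le\min r$. If $x<t$, then $O\tilde\theta(x;r)=0\le U\tilde\theta(x;r)$. If $x\ge t$, then every coordinate of $(x+S;r)$ and of $(x;r^{+S})$ is at least $t$. Thus $\tilde\theta=\theta$ at these points, and (R3) is inherited.

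Now let $\theta'$ be the marginal of $J_\gamma V$. If $x<\min r$, the tagged coordinate is a smallest one in both $(x,r)$ and $(x+1,r)$. If $x\ge\min r$, a smallest coordinate of $r$ is a smallest one in both. Hence
\[
\theta'(x;r)=\begin{cases}U\theta(x;r)&\text{if }x<\min r,\\ O\theta(x;r)&\text{if }x\ge\min r.\end{cases}
\]
Together with (R3) for $\theta$, this gives
\begin{equation}\label{eq:sandwich}
\theta'\ge O\theta\ \text{ everywhere},\qquad\theta'\le U\theta\ \text{ on }\{x\le\min r\}.
\end{equation}

Property (R1) for $\theta'$ is clear. For (R2), note that $U\theta$ is nondecreasing in $r$, and so is $O\theta$ by \eqref{eq:order} and symmetry. Let $r\le r'$. If $x<\min r$, then $\theta'=U\theta$ at both $(x;r)$ and $(x;r')$. If $x\ge\min r$, then by \eqref{eq:sandwich},
\[
\theta'(x;r)=O\theta(x;r)\le O\theta(x;r')\le\theta'(x;r').
\]
For (R3), let $x\le\min r$. Then also $x\le\min r^{+S}$. Using the second part of \eqref{eq:sandwich}, then \eqref{eq:commute}, and then the first part of \eqref{eq:sandwich}, we obtain
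\[
O\theta'(x;r)\le OU\theta(x;r)=UO\theta(x;r)\le U\theta'(x;r).
\]

Finally, the marginal of $J_\gamma V-V$ is $\theta'-\theta\ge O\theta-\theta\ge0$, by \eqref{eq:sandwich} and (R2). By symmetry, $J_\gamma V-V$ is nondecreasing in every coordinate. It is nonnegative because $\gamma\ge0$ and $V$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
\emph{Integer times.} Let $a=\{t_1\le\dots\le t_n\}$. Let $V_i(y)$ be the expected cost of customers $i,\dots,n$ when they face state $y$. Then
\[
V_{n+1}=0,\qquad V_i=A_{t_i}J_{c(t_i,\cdot)}V_{i+1}.
\]
By admissibility, Lemma~\ref{lem:regular} and backward induction, $V_i$ is $c(u,\cdot)$-regular for every $u\le t_i$. For $i=n+1$ this holds for every $u$.

Assume without loss of generality that $s\le t$. Let $i-1=|a(t)|$, and insert the customer at time $t$ after these $i-1$ customers. Since $V_i=A_tV_i$,
\begin{equation}\label{eq:insert}
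C(a+t)-C(a)=\EE\,\mu(Y),\qquad\mu:=A_t\bigl(J_{c(t,\cdot)}V_i-V_i\bigr),
\end{equation}
where $Y$ is the state left by the customers in $a(t)$. By Lemma~\ref{lem:regular}, $\mu$ is nonnegative and nondecreasing. It is also symmetric, and depends only on $t$ and on the points of $a$ after $t$.

Replacing $a$ by $a+s$ therefore leaves $\mu$ unchanged and replaces $Y$ by some $Y'$. Give the customers in $a(t)$ the same service times in both systems, and give the new customer an independent one. The new customer can only increase the state, and \eqref{eq:order} preserves this order at each later arrival. Thus $\operatorname{sort}(Y')\ge\operatorname{sort}(Y)$, which proves \eqref{eq:super}.

Identity \eqref{eq:insert} holds for any initial state, and by \eqref{eq:order} its right side is nondecreasing in that state. Apply this with $K+1$ servers to the initial states $(0,\dots,0,0)$ and $(0,\dots,0,z)$. As $z\to\infty$, the start times in the second system increase to those of the $K$-server system, and so do the costs. Hence the marginal cost with $K$ servers is at least the marginal cost with $K+1$.

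\emph{General times.} Round every arrival and service time up to a multiple of $h>0$. After a change of time unit, the integer case applies. By induction on $i$, rounding changes $B_i$ by at most $ih$. Since $c$ is Lipschitz, the rounded costs converge to $C$ as $h\downarrow0$, and the inequalities pass to the limit.
\end{proof}

\section{Optimality of static rates: Proofs}

Adding points one at a time in \eqref{eq:super} gives, for all schedules $a,b,d$ in $(0,T]$,
\begin{equation}\label{eq:sets}
F_T(a+b+d)-F_T(a+b)\;\ge\;F_T(a+d)-F_T(a)\;\ge\;0 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:limit}}

\begin{proof}
For the first cost, let $u(T)=T\,\EE F_T(N)$. Split the arrivals in $(0,T+T']$ at time $T$, and apply \eqref{eq:sets} with $a$ empty. By stationarity, $u(T+T')\ge u(T)+u(T')$. Since $u\ge0$, Fekete's lemma gives $u(T)/T\to\sup_Tu(T)/T$.

For the second cost, deleting the arrivals in $(0,T']$ cannot increase $F_{T+T'}$, and leaves a shifted copy of the system with horizon $T$. Hence $\EE F_T(N)$ is nondecreasing in $T$.
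\end{proof}

\subsection{Proof of Proposition~\ref{prop:exposure}}

\begin{proof}
For a schedule $b$ in $(0,t]$, let $G_t(b)=\EE F_T(b+\Pi^t)$, so that $M_t(b)=G_t(b+t)-G_t(b)$. Conditioning on the first point of $\Pi^t$,
\[
G_t(b)=e^{-\lambda(T-t)}F_T(b)+\int_t^T\lambda e^{-\lambda(u-t)}G_u(b+u)\,du .
\]
The integrand is bounded by \eqref{eq:growth}. Thus, for $t$ beyond the last point of $b$, the map $t\mapsto G_t(b)$ is absolutely continuous with derivative $\lambda G_t(b)-\lambda G_t(b+t)=-\lambda M_t(b)$.

Now follow $G_t(a(t))$ from $t=0$ to $t=T$. It starts at $\EE F_T(\Pi_\lambda)$ and ends at $F_T(a)$. It increases by $M_{t_i}(a_{i-1})$ when customer $i$ is added, and between arrivals it has derivative $-\lambda M_t(a(t))$. Summing these changes gives the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:static}}

\begin{proof}
By \eqref{eq:sets}, $M_t(a)$ is nonnegative and nondecreasing in $a$. By \eqref{eq:growth} and the finite second moment of $|N(T)|$, we have $\EE\int_0^TM_t(N(t))\,dt<\infty$. Take expectations in Proposition~\ref{prop:exposure} with $a=N(T)$, and apply Definition~\ref{def:cluster} with $\varphi(t,a)=M_t(a)$. This gives $\EE F_T(N)\ge\EE F_T(\Pi_\lambda)$. Let $T\to\infty$.
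\end{proof}

\subsection{Proof of Proposition~\ref{prop:examples}}

We use the Mecke equation \citep[Theorem~4.1]{last}: if $\eta$ is a Poisson process with $\sigma$-finite intensity measure $\nu$ and $h\ge0$ is measurable, then $\EE\sum_{\zeta\in\eta}h(\zeta,\eta-\zeta)=\int\EE h(\zeta,\eta)\,\nu(d\zeta)$.

\begin{proof}
By monotone convergence we may assume that $\varphi$ is bounded.

(i) Let $\psi_t(\ell)=\EE\varphi(t,\Pi_\ell(t))$. It depends only on $\ell$ restricted to $[0,t]$, and is nondecreasing in $\ell$ by superposition. Applying the Mecke equation given $\Lambda$, and then positive dependence,
\[
\EE\sum_{i:\,t_i\le T}\varphi(t_i,N_{i-1})=\int_0^T\EE[\Lambda(t)\psi_t(\Lambda)]\,dt\ge\lambda\int_0^T\EE\psi_t(\Lambda)\,dt=\lambda\,\EE\int_0^T\varphi(t,N(t))\,dt .
\]

(ii) Here $N$ is the superposition of a Poisson process of clusters $\zeta$. If $t_i$ belongs to $\zeta$, then $N_{i-1}$ contains all points of the other clusters in $(0,t_i)$. Hence
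\[
\EE\sum_{i:\,t_i\le T}\varphi(t_i,N_{i-1})\ge\EE\sum_\zeta\sum_{t\in\zeta\cap(0,T]}\varphi\bigl(t,(N-\zeta)\cap(0,t)\bigr)=\lambda\int_0^T\EE\varphi\bigl(t,N\cap(0,t)\bigr)\,dt .
\]
The equality follows from the Mecke equation and the fact that $N$ has mean measure $\lambda\,dt$. For each fixed $t$, we have $N\cap(0,t)=N(t)$ almost surely.
\end{proof}

\section{Convexity and the worst-case modulation: Proofs}

\subsection{Proofs of Theorem~\ref{thm:convex} and Corollary~\ref{cor:joint}}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Monotonicity follows from \eqref{eq:sets} and superposition. Let $\Lambda$ be constant in time, equal to $\lambda'$ with probability $p$ and to $\lambda''$ otherwise. Two nondecreasing functions of one real random variable have nonnegative covariance, so $\Lambda$ is positively dependent. By Proposition~\ref{prop:examples}(i) and Theorem~\ref{thm:static},
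\[
p\,\EE F_T(\Pi_{\lambda'})+(1-p)\,\EE F_T(\Pi_{\lambda''})=\EE F_T(N_\Lambda)\ge\EE F_T(\Pi_{p\lambda'+(1-p)\lambda''}).
\]
Letting $T\to\infty$ shows that $\cC$ is convex. For a general nondecreasing convex $f$ with $f(0)=0$, apply this to $f_k(x)=\int_0^x\min\{f'(u),k\}\,du\in\cF$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:joint}]
Let $q(\lambda)=\EE L_\lambda$ for service times distributed as $S$. By Little's law and a change of time unit, $w(\tau,m)=\tau\,q(m/\tau)$. This is the perspective of the convex function $q$, so it is jointly convex. It is nondecreasing in $m$, and $m$ is a convex function of the service rate, which gives the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:worst}}

We say that $\Psi(z_1,\dots,z_n)$ has \emph{increasing differences} if its increments in each variable are nondecreasing in the other variables. We use the following inequality \citep{lorentz,tchen}. Let $D\subset\RR$ be compact, let $\Psi$ be continuous on $D^n$ with increasing differences, and let $Z_1,\dots,Z_n$ be identically distributed on $D$. Then
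\begin{equation}\label{eq:lorentz}
\EE\Psi(Z_1,\dots,Z_n)\le\EE\Psi(Z_1,\dots,Z_1).
\end{equation}

Fix $T$ and an upper bound $b$ on the rates. For a measurable $\ell:[0,T]\to[0,b]$, let $\bar F(\ell)=\EE F_T(\Pi_\ell)$. Let $\Psi_n(z_1,\dots,z_n)$ be the value of $\bar F$ at the step function equal to $z_i$ on the $i$th of $n$ equal subintervals of $[0,T]$.

\begin{lemma}\label{lem:smooth}
The function $\bar F$ is Lipschitz for the $L^1$ norm, and $\Psi_n$ is continuous with increasing differences. For every rate process $\Lambda\le b$, we have $\EE|\Lambda(t)-\Lambda(0)|\to0$ as $t\downarrow0$, and
\[
\EE F_T(N_\Lambda)=\lim_{n\to\infty}\EE\,\Psi_n\bigl(\Lambda(0),\Lambda(T/n),\dots,\Lambda((n-1)T/n)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\ell\le\ell'\le b$, and write $\Pi_{\ell'}=\Pi_\ell+\Pi_{\ell'-\ell}$ with independent terms. Their sizes $Z$ and $Z'$ are Poisson with means at most $bT$, and $\EE Z'=\|\ell'-\ell\|_1$. By \eqref{eq:growth},
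\[
0\le\bar F(\ell')-\bar F(\ell)\le\kappa\,\EE\bigl[(1+2Z^2)Z'+2Z'^2\bigr]\le\kappa'\|\ell'-\ell\|_1,
\]
where $\kappa'$ depends only on $\kappa$ and $bT$. For two unordered rates, compare each with their maximum. This proves the Lipschitz property. Increasing differences follow by applying \eqref{eq:sets} to three independent Poisson processes.

By stationarity, $\EE|\Lambda(t)-\Lambda(0)|=\EE\int_0^1|\Lambda(u+t)-\Lambda(u)|\,du$. This tends to zero by continuity of translation in $L^1$ and dominated convergence. The step approximations of $\Lambda$ therefore converge to $\Lambda$ in expected $L^1[0,T]$ norm, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Write $\bar F_T(\lambda)=\EE F_T(\Pi_\lambda)$ for a constant rate $\lambda$. By Lemma~\ref{lem:smooth}, \eqref{eq:lorentz} and Proposition~\ref{prop:limit},
\[
\EE F_T(N_\Lambda)\le\EE\bar F_T(\Lambda(0))\le\EE\,\cC(\Lambda(0)).
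\]
Letting $T\to\infty$ gives the inequality in \eqref{eq:frozen}. It also applies to each $\Lambda_c$.

As $c\downarrow0$, Lemma~\ref{lem:smooth} shows that $\Lambda_c$ converges to the constant $\Lambda(0)$ in expected $L^1[0,T]$ norm. Hence, for every $T$,
\[
\liminf_{c\downarrow0}\cC(N_{\Lambda_c})\ge\lim_{c\downarrow0}\EE F_T(N_{\Lambda_c})=\EE\bar F_T(\Lambda(0)).
\]
Letting $T\to\infty$ and applying Fatou's lemma gives the equality in \eqref{eq:frozen}.

For the last claim, move the mass of $\Lambda(0)$ at each interior rate to $\lambda_-$ and $\lambda_+$, keeping the mean fixed. By Theorem~\ref{thm:convex}, this does not decrease $\EE\,\cC(\Lambda(0))$. The stated value is therefore an upper bound. By \eqref{eq:frozen}, it is approached by slowing down a two-state Markov chain that spends a fraction $p$ of its time at $\lambda_+$.
\end{proof}

\section{Special cases: Proofs}

\subsection{Proof of Theorem~\ref{thm:speed}}

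\begin{proof}
Let $\psi$ be a bounded nondecreasing functional of $\Lambda_c$ on $[0,t]$. By the coupling of the reversed chain, $\EE[\psi(\Lambda_c)\mid X(ct)=x]$ is nondecreasing in $x$. So is $\lambda_x$, and thus $\Lambda_c$ is positively dependent. The two bounds now follow from Proposition~\ref{prop:examples}(i) and Theorems~\ref{thm:static} and~\ref{thm:worst}.

For monotonicity, fix $T$, $n$ and times $u_1<\dots<u_n$. We claim that
\[
Q=\EE\Psi_n(\Lambda(u_1),\dots,\Lambda(u_n))
\]
does not increase when one gap $g=u_{i+1}-u_i$ is lengthened to $g+d$ and the others are kept fixed.

Let $Z^-(x)$ have the law of $(\Lambda(u_1),\dots,\Lambda(u_i))$ given $X(u_i)=x$. Let $Z^+(x')$ be independent of it, with the law of $(\Lambda(u_{i+1}),\dots,\Lambda(u_n))$ given $X(u_{i+1})=x'$. Neither law depends on $g$. Put $h(x,x')=\EE\Psi_n(Z^-(x),Z^+(x'))$. By the Markov property, $Q=\EE h(X(0),X(g))$.

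By double monotonicity, $Z^-$ at two states can be coupled in order, and so can $Z^+$. Since $\Psi_n$ has increasing differences, so does $h$. Monotonicity of the reversed chain then shows that
\[
\tilde h(z,x')=\EE[h(X(0),x')\mid X(g)=z]
\]
has increasing differences as well. By the Markov property and \eqref{eq:lorentz},
\[
\EE h(X(0),X(g+d))=\EE\tilde h(X(g),X(g+d))\le\EE\tilde h(X(g),X(g))=\EE h(X(0),X(g)).
\]
This proves the claim.

Take $u_i=c(i-1)T/n$. Increasing $c$ lengthens every gap, so $Q$ is nonincreasing in $c$. Let $n\to\infty$ using Lemma~\ref{lem:smooth}, and then let $T\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:design}}

\begin{proof}
(i) Fix $a=\{t_1,\dots,t_n\}$. The function $p\mapsto\EE F_T(a^p)$ is a polynomial with second derivative
\[
\sum_{i\ne j}\EE\bigl[F_T(b_{ij}+t_i+t_j)-F_T(b_{ij}+t_i)-F_T(b_{ij}+t_j)+F_T(b_{ij})\bigr],
\]
where $b_{ij}$ keeps each point other than $t_i$ and $t_j$ independently with probability $p$. Each term is nonnegative by Theorem~\ref{thm:super}. Averaging over $a=N(T)$ and letting $T\to\infty$ preserve convexity.

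(ii) By the last part of Theorem~\ref{thm:super}, the difference between $F_T(a)$ with $K$ servers and with $K+1$ servers is nondecreasing in $a$. It vanishes for the empty schedule, so it is nonnegative. By superposition, its expectation at $a=\Pi_\lambda(T)$ is nondecreasing in $\lambda$. Let $T\to\infty$.
\end{proof}

\end{document}
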